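\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Complex zeros of Weil--Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Weil--Petersson volume $V_{g,n}(L,0,\dots,0)$ as a polynomial in the boundary length $L$. The first examples, Newton's inequalities, and the known limits for large $g$ and large $n$ all suggest that its zeros are purely imaginary. We prove that this holds for only finitely many pairs $(g,n)$. Once the dimension $D=3g-3+n$ is large, a positive proportion of the zeros lie at a distance of order $D$ from the imaginary axis. We also show that all zeros are $O(D)$ and that their power sums are polynomials in $g$ and $n$, and we find the leading terms of these polynomials.
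\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Zeros of Mirzakhani's polynomials}

Mirzakhani \cite{Mi1} proved that the Weil--Petersson volume $V_{g,n}(L_1,\dots,L_n)$ of the moduli space of hyperbolic surfaces of genus $g$ with $n$ geodesic boundary components is a polynomial in the squares of the boundary lengths. Its degree is $D=3g-3+n$. An imaginary length $L=i\theta$ corresponds to a cone point of angle $\theta$, and Do and Norbury \cite{DN} showed that $V_{g,1}(2\pi i)=0$ in every genus. Where are the other zeros?

In the first examples they are all imaginary:
\begin{align*}
V_{1,2}(L,0)&=\tfrac1{192}(L^2+4\pi^2)(L^2+12\pi^2),\\
V_{0,5}(L,0,0,0,0)&=\tfrac18(L^2+4\pi^2)(L^2+20\pi^2),\\
V_{2,1}(L)&=\tfrac1{2211840}(L^2+4\pi^2)(L^2+12\pi^2)(5L^4+384\pi^2L^2+6960\pi^4).
\end{align*}
Several general facts point the same way. The classes $\kappa_1$ and $\psi_1$ are nef, so the Khovanskii--Teissier inequalities \cite{Laz} apply to them. For $V_{g,n}(L,0,\dots,0)$, viewed as a polynomial in $L^2$, these are exactly Newton's inequalities for a polynomial with real roots. After division by its value at $L=0$, the polynomial tends to $\sinh(L/2)/(L/2)$ as $g\to\infty$ \cite{MP,AM}, and to a rescaled Bessel function $I_0$ as $n\to\infty$ \cite{HT}. Both limits have only imaginary zeros. Real-rootedness has also been conjectured for other polynomials governed by topological recursion \cite{CDM}.

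It is therefore natural to ask whether Mirzakhani's polynomials satisfy a Lee--Yang theorem, with all zeros on the imaginary axis. We have not found this recorded as a conjecture, and we know of no earlier result on the zeros of size comparable to $D$. In this paper we answer the question in the negative for all but finitely many $(g,n)$.

\subsection{Zeros on the scale of the dimension}

In Theorem \ref{T1} we show that every zero of $V_{g,n}(L,0,\dots,0)$ satisfies $|L|\le CD$ with an absolute constant $C$. In Theorem \ref{T2} we prove that the sum of the $2j$th powers of the zeros is a polynomial in $g$ and $n$ of degree at most $2j+1$, and we compute its part of top degree.

Our main result is Theorem \ref{T3}. It gives a constant $c>0$ such that, for $D\ge1/c$, at least $cD$ zeros satisfy $|\operatorname{Re}L|\ge cD$. No relation between $g$ and $n$ is required, and the other boundary components may have any lengths of total at most $cD$. The proof does not give a numerical value of $c$. We also do not determine the limiting distribution of the zeros in the plane.

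\subsection{Heat kernel and long boundaries}

By the theorems of Kontsevich \cite{Kon} and of Manin and Zograf \cite{MaZ}, the volumes with one distinguished boundary are heat coefficients of a Schr\"odinger operator. This point of view goes back to \cite{BDSS} and was applied to Weil--Petersson volumes by Okuyama and Sakai \cite{OS}. We turn it into a sum over graphs with positive weights. For real $L$ proportional to $D$ the trees dominate. For fixed $n$ the resulting growth rate agrees with a formula proposed by Saad, Shenker and Stanford \cite{SSS}. Other uniform large genus asymptotics were recently obtained in \cite{WLQ,LX}.

For real-rooted polynomials the growth rate determines the limiting distribution of the zeros, see e.g.\ \cite{JKM}. In our case that distribution would need atoms at the cone angles $\pm2\pi(2g-2+n)$, where the Gauss--Bonnet area vanishes. These atoms turn out to be too heavy for its second or fourth moment.

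\subsection*{Organization of the paper}

Section \ref{S1} collects the known facts that we use. In Section \ref{S2} we derive the sum over graphs and estimate it. Section \ref{S3} treats the size and the power sums of the zeros. In Section \ref{S4} we prove that the zeros leave the imaginary axis. An inequality for Bessel functions is proved in Appendix \ref{AA}.

\section{Weil--Petersson volumes and KdV hierarchy}\label{S1}

In this section, we fix the notation and quote the results needed later. The letter $C$ denotes absolute positive constants, which may change from line to line.

\subsection{Intersection numbers}

On $\Mb_{g,n}$ we use the cotangent classes $\psi_i$ and the class $\kappa_1=\pi_*\psi_{n+1}^2$, where $\pi$ forgets the last point. By \cite{Mi1},
\begin{equation}
V_{g,n}(L_1,\dots,L_n)=\int_{\Mb_{g,n}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
\end{equation}
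We need two estimates. The first is
\begin{equation}\label{volbound}
V_{g,n}(0,\dots,0)\le C^{g+n}(2g-2+n)!.
\end{equation}
It follows from $V_{g,1}(0)\le C^g(2g)!$ \cite{Gr,MZ} and $V_{g,n+1}(0)\le C(2g-2+n)V_{g,n}(0)$ \cite[Section 3]{Mi2}. For the second, write
\[
V_{g,n}(2L_1,\dots,2L_n)=\sum_{d_1,\dots,d_n}[\tau_{d_1}\cdots\tau_{d_n}]_g\prod_i\frac{L_i^{2d_i}}{(2d_i+1)!}.
\]
By Mirzakhani's recursion the brackets are non-negative and non-increasing in each $d_i$, see \cite[Section 3]{Mi2} and \cite{AM}. Hence, for non-negative lengths,
\begin{equation}\label{lengths}
1\le \frac{V_{g,n}(L,L_2,\dots,L_n)}{V_{g,n}(L,0,\dots,0)}\le e^{(L_2+\dots+L_n)/2}.
\end{equation}

Let $n\ge1$ and $D=3g-3+n\ge1$. Put
\[
X=\frac{L^2}{4\pi^2},\qquad J_m(g,n)=\int_{\Mb_{g,n}}\kappa_1^m\psi_1^{D-m}.
\]
In particular, $J_0=1/(24^gg!)$. Let $X_1,\dots,X_D$ be the zeros of $V_{g,n}(L,0,\dots,0)$ as a polynomial in $X$, listed with multiplicity. With the falling factorial $(r)_m=r(r-1)\cdots(r-m+1)$ we have
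\begin{equation}\label{Qdef}
Q_{g,n}(X):=\prod_{i=1}^D\Big(1-\frac{X_i}{X}\Big)=\sum_{m=0}^D\frac{J_m}{m!\,J_0}\,(D)_mX^{-m}.
\end{equation}

\subsection{Heat kernel}

Consider the series
\[
F=\sum_{g,n}\frac{\hbar^{2g}}{n!}\int_{\Mb_{g,n}}e^{\kappa_1}\prod_{i=1}^n\Big(\sum_{d\ge0}T_d\psi_i^d\Big).
\]
Let $R_d[u]$ be the differential polynomials without constant term defined by $R_0=u$ and
\[
(2d+1)R_d'=u'R_{d-1}+2uR_{d-1}'+\frac{\hbar^2}4R_{d-1}'''.
\]

\begin{theorem*}[\cite{Wit,Kon,MaZ}]
The series $F$ is obtained from the generating series of $\psi$ integrals by the translation $T_d\mapsto T_d+(-1)^d/(d-1)!$, $d\ge2$. If $u=\p^2F/\p T_0^2$ and the prime denotes $\p/\p T_0$, then $\p^2F/\p T_0\p T_d=R_d[u]$.
\end{theorem*}

From now on $T_0=t$ and the other $T_d$ vanish. Then
\begin{equation}\label{u}
u(t)=\sum_{(h,r)\ne(0,0)}w_{h,r}\,\hbar^{2h}t^r,\qquad w_{h,r}=\frac1{r!}\int_{\Mb_{h,r+2}}e^{\kappa_1}>0.
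\end{equation}
The genus zero part $u_0(t)=t+t^2/2+\dots$ is the inverse function of
\begin{equation}\label{Z}
Z(U)=\sum_{j\ge0}\frac{(-1)^jU^{j+1}}{j!\,(j+1)!},
\end{equation}
see \cite{Zo,KMZ}. In terms of modified Bessel functions,
\begin{equation}\label{ZI}
Z(-v^2/4)=-\tfrac12vI_1(v),\qquad Z'(-v^2/4)=I_0(v).
\end{equation}

Let $B_s$, $0\le s\le1$, be the Brownian bridge, with covariance $\Gamma(s,s')=\min(s,s')-ss'$. The $R_d$ are the coefficients in the small time expansion of the heat kernel of $\frac{\hbar^2}{2}\p_t^2+u$ on the diagonal \cite{GD,MvM}. The Feynman--Kac formula therefore gives
\begin{equation}\label{FK}
1+\sum_{d\ge0}\beta^{d+1}R_d[u]=\mathbb E\exp\Big(\beta\int_0^1u\big(t+\hbar\sqrt\beta\,B_s\big)\,\dd s\Big).
\end{equation}
At each order in $\beta$ this is an identity of differential polynomials, so it holds for the formal series \eqref{u}.

\section{Graph expansion of the volume polynomials}\label{S2}

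In this section, we obtain all the polynomials $Q_{g,n}$ from a single series with non-negative coefficients.

\subsection{Connected graphs}

Introduce the variables $a=\beta t$, $b=\hbar^2\beta^3$ and $\eta=1/\beta$. The exponent in \eqref{FK} becomes
\[
\sum_{h,r}w_{h,r}\,b^h\eta^{3h+r-1}\int_0^1\big(a+\sqrt b\,B_s\big)^r\dd s.
\]
The term $(h,r)=(0,1)$ is linear in $B$. The variable $\int_0^1B_s\dd s$ has variance $1/12$, and its covariance with $B_s$ is $s(1-s)/2$. After a shift of the Gaussian process, the right hand side of \eqref{FK} is thus equal to $\exp(a+b/24+\cC)$, where
\begin{equation}\label{Cdef}
\cC(a,b,\eta)=\log\mathbb E\exp\sum_{3h+r\ge2}w_{h,r}\,b^h\eta^{3h+r-1}\int_0^1\Big(a+\frac{s(1-s)}2\,b+\sqrt b\,B_s\Big)^r\dd s.
\end{equation}

By Wick's formula, $\cC$ is a sum over connected graphs. A vertex has a type $(h,r)$, a position $s\in[0,1]$ which is integrated over, and $r$ half-edges. Its weight is $w_{h,r}b^h\eta^{3h+r-1}$. An edge has weight $b\,\Gamma(s,s')$, and an unpaired half-edge has weight $a+bs(1-s)/2$. In particular, all coefficients of $\cC$ are non-negative.

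For a connected graph with $p$ vertices of types $(h_i,r_i)$ and $e$ edges put
\[
m=\sum_i(3h_i+r_i-1),\qquad \ell=(e-p+1)+2\sum_ih_i\ge0.
\]
Its weight is $\eta^m$ times a homogeneous polynomial in $a,b$ of degree $\sum_i(h_i+r_i)-e=m+1-\ell$. Accordingly, we write
\begin{equation}
\cC=\sum_{m\ge1}\sum_{\ell=0}^{m+1}\eta^m\,\cC_{m,\ell}(a,b)=\cT+\cN,
\end{equation}
where $\cT$ is the part with $\ell=0$. It is the sum over trees with all $h_i=0$. The first terms are
\begin{equation}\label{first}
\cC_{1,0}=\frac{a^2}2+\frac{ab}{12}+\frac{b^2}{240},\qquad \cC_{1,1}=\frac b{12},\qquad \cC_{1,2}=0.
\end{equation}

For given $g$, $n$ and $X$ define a linear functional by
\begin{equation}\label{Sdef}
\cS_X\big(a^ib^j\eta^m\big)=(n-2)_i\;24^j(g)_j\;(D)_m\,X^{-m}.
\end{equation}
It vanishes on monomials with $m>D$.

\begin{proposition}\label{Pform}
For all $n\ge1$ and $D\ge1$ we have $Q_{g,n}(X)=\cS_X(e^{\cC})$.
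\end{proposition}

\begin{proof}
Let $n\ge2$ and $m\le D$. The coefficient of $a^{n-2}b^g\eta^m=t^{n-2}\hbar^{2g}\beta^{D-m+1}$ in the left hand side of \eqref{FK} is $J_m/(m!\,(n-2)!)$. Extracting it from $e^{a+b/24}e^{\cC}$, we get
\begin{equation}\label{Jm}
\frac{J_m}{m!\,J_0}=\sum_{i,j}(n-2)_i\,24^j(g)_j\,[a^ib^j\eta^m]\,e^{\cC}.
\end{equation}
By \eqref{Qdef} this is the statement for $n\ge2$.

Now fix $g\ge1$ and $m\le3g-2$. By the translation formula, $J_m(g,n)$ is a linear combination of the $\psi$ integrals $\langle\tau_{D-m}\tau_{e_1}\cdots\tau_{e_p}\tau_0^{n-1}\rangle_g$ with coefficients independent of $n$. By the string equation, such an integral is the coefficient of $z_1^{e_1}\cdots z_p^{e_p}$ in
\[
(1+z_1+\dots+z_p)^{n-1}\sum_{d,d_1,\dots,d_p}\langle\tau_d\tau_{d_1}\cdots\tau_{d_p}\rangle_g\,z_1^{d_1}\cdots z_p^{d_p}.
\]
Hence both sides of \eqref{Jm} are polynomials in $n$ for $n\ge1$, and \eqref{Jm} holds for $n=1$ as well.
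\end{proof}

For example, \eqref{first} gives
\begin{equation}\label{trace}
-\sum_{i=1}^DX_i=D\Big(\frac{(n-2)(n-3)}2+2g(n-1)+\frac{12}5\,g(g-1)\Big).
\end{equation}
For $(g,n)=(1,2),(0,5),(2,1)$ the right hand side is $4$, $6$ and $116/5$, in agreement with the examples in the Introduction.

\subsection{Estimates}

\begin{lemma}\label{Lgraph}
We have $\cC_{m,\ell}(1,1)\le C^mm^\ell$.
\end{lemma}

\begin{proof}
Put $m_i=3h_i+r_i-1\ge1$. Then $r_i\le2m_i$ and $2h_i\le m_i$. By \eqref{volbound},
\[
w_{h_i,r_i}\le C^{m_i}\frac{(2h_i+r_i)!}{r_i!}\le C^{m_i}(2h_i)!\le C^{m_i}m^{2h_i}.
\]
Label the vertices, at the cost of a factor $1/p!$. For given $m$ there are at most $4^m$ sequences of types. The sequence and $\ell$ determine $e$. There are at most $2m$ half-edges, so $e\le m$, and the edges can be chosen in at most $(2m^2)^e/e!$ ways. At $a=b=1$ an edge has weight at most $1$ and an unpaired half-edge has weight at most $2$. Since $m^k/k!\le\exp(m)$ for every $k$, one sequence contributes at most
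\[
C^m\,m^{2\sum h_i}\,\frac{m^{2e}}{e!\,p!}\le C^m\,m^{2\sum h_i+e-p}\le C^mm^\ell.\qedhere
\]
\end{proof}

In particular, $\cT$ converges when $|\eta|\max(|a|,|b|)$ is small. A superscript $\le D$ will denote the part of a series of degree at most $D$ in $\eta$.

\begin{corollary}\label{Cest}
There is an absolute constant $\delta>0$ such that
\[
|\cC^{\le D}|\le D/4,\qquad |\cN^{\le D}|\le1
\]
for $|a|\le8D$, $|b|\le192D$ and $|\eta|\le2\delta/D$.
\end{corollary}

\begin{proof}
For $m\le D$ the term with indices $(m,\ell)$ is bounded by $(384C\delta)^m\,m^\ell(192D)^{1-\ell}$. The factor $m^\ell(192D)^{1-\ell}$ equals $192D$ for $\ell=0$ and is at most $m$ for $\ell\ge1$. Sum over $m$ and $\ell\le m+1$, and take $\delta$ small.
\end{proof}

\section{Size and power sums of the zeros}\label{S3}

\subsection{Apolarity}

We use Grace's theorem in the following form.

\begin{theorem*}[Grace, see \cite{RS}]
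Let $\lambda$ be a linear functional on the polynomials in $w$ of degree at most $M$, with $\lambda(1)\ne0$. Suppose that a closed disc contains all zeros of $z\mapsto\lambda\big((w-z)^M\big)$. If a polynomial $f$ of degree at most $M$ has no zeros in this disc, then $\lambda(f)\ne0$.
\end{theorem*}

\begin{lemma}\label{Lgrace}
Let $r$ be an integer with $-1\le r\le M$. If $f(w)=\sum_{i=0}^Mf_iw^i$ has no zeros with $|w|\le4M$, then $\sum_i(r)_if_i\ne0$.
\end{lemma}

\begin{proof}
Put $\lambda(w^i)=(r)_i$. For $r\ge0$,
\[
\lambda\big((w-z)^M\big)=r!\,(-z)^{M-r}L_r^{(M-r)}(z).
\]
The zeros of the Laguerre polynomial $L_r^{(\alpha)}$ are the eigenvalues of the tridiagonal matrix with diagonal entries $2j+\alpha+1$ and off-diagonal entries $\sqrt{j(j+\alpha)}$, where $j<r$. For $\alpha=M-r$ they have modulus at most $4M$. For $r=-1$,
\[
\lambda\big((w-z)^M\big)=(-1)^MM!\sum_{j=0}^M\frac{z^j}{j!},
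\]
and the zeros have modulus at most $M$ by the Enestr\"om--Kakeya theorem. In both cases Grace's theorem applies.
\end{proof}

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that all zeros of $V_{g,n}(L,0,\dots,0)$ satisfy $|L|\le CD$.
\end{theorem}

\begin{proof}
Let $f=(e^{\cC})^{\le D}$. It is the Taylor polynomial of degree $D$ in $\eta$ of $\exp(\cC^{\le D})$, and its degree in $a,b$ is at most $2D$. Let $|a|\le8D$, $|b/24|\le8D$ and $|\eta|\le\delta/D$. By Corollary \ref{Cest} and Cauchy's inequality,
\[
\big|f-\exp(\cC^{\le D})\big|\le2^{-D}e^{D/4}<e^{-D/4}\le\big|\exp(\cC^{\le D})\big|.
\]
Thus $f$ has no zeros in this polydisc.

Let $|X|\ge4D^2/\delta$. We apply Lemma \ref{Lgrace} three times, keeping the remaining variables fixed in their discs. We use first the variable $a$ with $(r,M)=(n-2,2D)$, then $b/24$ with $(r,M)=(g,2D)$, and finally $X\eta$ with $(r,M)=(D,D)$. The result is $Q_{g,n}(X)=\cS_X(f)\ne0$.
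\end{proof}

\subsection{Tree approximation}

We now let $D\to\infty$ in such a way that
\begin{equation}\label{regime}
g/D\to\gamma,\qquad n/D\to\nu,\qquad\text{so that}\quad\gamma,\nu\ge0,\quad3\gamma+\nu=1.
\end{equation}
In this subsection $\gamma,\nu>0$. For large $x$ consider the system
\begin{equation}\label{saddle}
a+a\,\p_a\cT=\nu,\qquad\frac b{24}+b\,\p_b\cT=\gamma,\qquad x\eta+\eta\,\p_\eta\cT=1.
\end{equation}
By the implicit function theorem it has a unique solution with $(a,b,x\eta)$ close to $(\nu,24\gamma,1)$. This solution is analytic in $1/x$. We evaluate on it the function
\begin{equation}\label{Psi}
\Psi(x)=\cT(a,b,\eta)+\vartheta(\nu,a)+\vartheta(\gamma,b/24)+\vartheta(1,x\eta),\qquad\vartheta(r,\lambda)=\lambda-r+r\log\frac r\lambda.
\end{equation}
Equations \eqref{saddle} say that this expression is stationary in $a$, $b$ and $\eta$. Hence
\begin{equation}\label{dPsi}
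\Psi'(x)=\eta-1/x.
\end{equation}

\begin{lemma}\label{Lrate}
For all sufficiently large $x$ we have $D^{-1}\log Q_{g,n}(D^2x)\to\Psi(x)$.
\end{lemma}

\begin{proof}
Put $X=D^2x$. For $n\ge2$ the functional $\cS_X$ is non-negative on monomials. Also $(r)_{i+i'}\le(r)_i\,r^{i'}$ for integers $r\ge0$. By Proposition \ref{Pform},
\[
\cS_X(e^{\cT})\le Q_{g,n}(X)\le\cS_X(e^{\cT})\,\exp\cN^{\le D}\big(n-2,\,24g,\,D/X\big).
\]
The last factor is bounded by Corollary \ref{Cest}. It remains to estimate $\cS_X(e^{\cT})$.

Index the terms of $\cT$ by $\alpha$. Let $(i_\alpha,j_\alpha,m_\alpha)$ be the exponents of $a,b,\eta$ in the term $\alpha$, and let $\tau_\alpha$ be its value at the solution of \eqref{saddle}. Let $P_\lambda(k)=e^{-\lambda}\lambda^k/k!$ for $k\ge0$ and $P_\lambda(k)=0$ for $k<0$. For integers $r,I\ge0$,
\[
(r)_I=r!\,e^\lambda\lambda^{-r}\cdot\lambda^IP_\lambda(r-I).
\]
We use this identity for the three pairs
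\[
(r,\lambda)=(n-2,\,Da),\quad(g,\,Db/24),\quad(D,\,Dx\eta).
\]
Since $i_\alpha+j_\alpha=m_\alpha+1$, expansion of the exponential gives
\begin{equation}\label{poisson}
\cS_X(e^{\cT})=\prod_{(r,\lambda)}\frac{r!\,e^\lambda}{\lambda^r}\;\sum_{(k_\alpha)}P_{Da}(n-2-I)\,P_{Db/24}(g-J)\,P_{Dx\eta}(D-M)\prod_\alpha\frac{(D\tau_\alpha)^{k_\alpha}}{k_\alpha!},
\end{equation}
where $(I,J,M)=\sum_\alpha k_\alpha(i_\alpha,j_\alpha,m_\alpha)$. By Stirling's formula, the first product accounts for the three terms $\vartheta$ in \eqref{Psi}. The sum is at most $\exp(D\sum_\alpha\tau_\alpha)$.

For the lower bound fix $K$ and keep one summand, with $k_\alpha=\lfloor D\tau_\alpha\rfloor$ for $m_\alpha\le K$ and $k_\alpha=0$ otherwise. The product over $\alpha$ is then $\exp\big(D\sum_{m_\alpha\le K}\tau_\alpha+o(D)\big)$. By \eqref{saddle}, the limits of $(n-2-I)/D$, $(g-J)/D$ and $(D-M)/D$ tend to $a$, $b/24$ and $x\eta$ as $K\to\infty$. So the product of the three factors $P$ is $\exp(-\varepsilon_KD+o(D))$ with $\varepsilon_K\to0$. Let $D\to\infty$ and then $K\to\infty$.
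\end{proof}

\subsection{Classical action}

The sum over trees can be computed in terms of the function \eqref{Z}. Put
\[
\rho_j(E,U)=\int_0^1s^j\,Z'\big(E-(E-U)s^2\big)\,\dd s,\qquad\cA(t,q)=t+\frac q{24}+\cT(t,q,1).
\]

\begin{lemma}\label{Laction}
For small $t,q>0$ let $U=u_0(t)$ and $E=\cA+2q\,\p_q\cA$. Then
\[
t\,\p_t\cA=\frac{Z(U)}{\rho_0(E,U)},\qquad q\,\p_q\cA=(E-U)\,\frac{\rho_2(E,U)}{\rho_0(E,U)}.
\]
\end{lemma}

\begin{proof}
The sum over connected trees in a Gaussian integral is the critical value of the action. Since $\Gamma$ is the Dirichlet Green function of $-\p_s^2$, the function $\cA$ is the critical value of
\[
\int_0^1\Big(u_0(\phi)-\frac{\dot\phi^2}{2q}\Big)\dd s,\qquad\phi(0)=\phi(1)=t.
\]
The critical path solves $\phi(s)=t+q\int_0^1\Gamma(s,s')u_0'(\phi(s'))\,\dd s'$. By the contraction principle this equation has a unique small solution, analytic in $t$ and $q$. The solution is symmetric about $s=1/2$, and it is strictly concave because $\ddot\phi=-q\,u_0'(\phi)$.

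Put $\omega=\dot\phi(0)$. Differentiation of the critical value gives
\[
\p_t\cA=\int_0^1u_0'(\phi)\,\dd s=\frac{2\omega}q,\qquad q\,\p_q\cA=\int_0^1\frac{\dot\phi^2}{2q}\,\dd s.
\]
Therefore $E$ is the conserved energy $u_0(\phi)+\dot\phi^2/2q$, and $\omega^2=2q(E-U)$.

On the first half of the path substitute $\phi=Z(E-(E-U)\sigma^2)$, $0\le\sigma\le1$. Then $\dot\phi=\omega\sigma$. This half takes time $1/2=\int\dd\phi/\dot\phi=2(E-U)\rho_0/\omega$, so $\omega/q=1/(2\rho_0)$. As $t=Z(U)$, the first formula follows. For the second we have $q\,\p_q\cA=q^{-1}\int\dot\phi\,\dd\phi=2(E-U)\rho_2\,\omega/q$.
\end{proof}

For any $\gamma,\nu\ge0$ with $3\gamma+\nu=1$ consider the system
\begin{equation}\label{system}
Z(U)=\nu\eta\,\rho_0(E,U),\qquad(E-U)\,\rho_2(E,U)=\gamma\eta\,\rho_0(E,U),\qquad E=x\eta^2.
\end{equation}
At $E=U=0$ we have $\rho_0=1$ and $\rho_2=1/3$. For small $\eta$ the first two equations therefore have a unique small solution. It is analytic in $\eta$, and
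\begin{equation}\label{small}
U=\nu\eta\,(1+O(\eta)),\qquad E-U=3\gamma\eta\,(1+O(\eta)).
\end{equation}
The third equation becomes $x=1/\eta+O(1)$. It defines a function
\begin{equation}\label{eta}
\eta(x)=\sum_{j\ge0}M_j\,x^{-j-1},\qquad M_0=1,
\end{equation}
analytic at infinity. The coefficients $M_j$ depend continuously on $\gamma$.

\begin{theorem}\label{T2}
For every $j\ge1$ the power sum $\sum_iX_i^j$ is a polynomial in $g$ and $n$ of degree at most $2j+1$. In the limit \eqref{regime},
\begin{equation}\label{moments}
\frac1D\sum_{i=1}^D\Big(\frac{X_i}{D^2}\Big)^j\longrightarrow M_j.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{Pform}, each coefficient of $Q_{g,n}$ is a polynomial in $g$ and $n$, and hence so is each power sum. By Theorem \ref{T1} the $j$th power sum is $O(D^{2j+1})$, which bounds its degree. Thus the limit in \eqref{moments} exists and is a polynomial $\widetilde M_j$ in $\gamma$ and $\nu$. By continuity it is enough to identify it for $\gamma,\nu>0$.

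Theorem \ref{T1} and Lemma \ref{Lrate} give $\Psi(x)=-\sum_{j\ge1}\widetilde M_jx^{-j}/j$ for large $x$. By \eqref{dPsi}, the solution of \eqref{saddle} has $\eta=1/x+\sum_{j\ge1}\widetilde M_jx^{-j-1}$. Put $t=\eta a$ and $q=\eta b$. By homogeneity, $a+b/24+\cT(a,b,\eta)=\cA(t,q)/\eta$, and \eqref{saddle} takes the form
\[
t\,\p_t\cA=\nu\eta,\qquad q\,\p_q\cA=\gamma\eta,\qquad x\eta^2=\cA+(1-\nu-\gamma)\eta=\cA+2q\,\p_q\cA.
\]
By Lemma \ref{Laction} these are the equations \eqref{system}. Hence $\widetilde M_j=M_j$.
\end{proof}

In particular, from \eqref{trace} we have
\begin{equation}\label{M1}
-2M_1=\chi^2+\tfrac45\gamma^2,\qquad\text{where}\quad\chi:=2\gamma+\nu=1-\gamma.
\end{equation}

\section{Zeros off the imaginary axis}\label{S4}

In this section, we show that $\eta(x)$ is not the Cauchy transform of a measure on the negative half-line, and we deduce the main theorem.

\subsection{Imaginary lengths}

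For $0\le v\le y$ put
\[
S(y,v)=\int_v^y\sqrt{y^2-w^2}\;wI_0(w)\,\dd w,\qquad Y(v)=vI_1(v)=\int_0^vwI_0(w)\,\dd w.
\]
For $y>0$ and $\gamma,\nu>0$ let
\begin{equation}\label{Phi}
\Phi(y)=\max_{0<v<y}\big(2\gamma\log S(y,v)+\nu\log Y(v)\big).
\end{equation}
For $\nu=0$ we put $\Phi(y)=2\gamma\log S(y,0)$, and for $\gamma=0$ we put $\Phi(y)=\log Y(y)$.

\begin{lemma}\label{LPhi}
The function $\Phi$ is real analytic and $\Phi''<0$ on $(0,\infty)$. For $y\to\infty$,
\begin{equation}\label{Phiinf}
\Phi(y)=\chi y+\frac{1+\gamma}2\log y+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\log Y)'=I_0/I_1$. The derivative $(I_1/I_0)'=(\log I_0)''$ is positive, because $I_0$ is the Laplace transform of the arcsine law. Hence $(\log Y)''<0$, which settles the first statement for $\gamma=0$.

Let $\gamma>0$. The function $y-w^2/y$ is concave, and $wI_0(w)$ is log-concave by Lemma \ref{LBessel}. So $\sqrt{y-w^2/y}\;wI_0(w)$ is log-concave on the convex set $0\le v<w<y$. By Pr\'ekopa's theorem \cite{Pr}, integration over $w$ preserves log-concavity. Thus $S(y,v)/\sqrt y$ is log-concave in $(y,v)$.

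For $\nu>0$ the expression in \eqref{Phi} therefore has a negative second derivative in $v$. It tends to $-\infty$ at both ends of the interval. So its maximum is its only critical point, and it depends analytically on $y$. For $\nu=0$ analyticity is clear. Maximizing over one variable preserves concavity. In both cases $\Phi-\gamma\log y$ is concave, and $\Phi''\le-\gamma/y^2$.

Finally, $wI_0(w)$ and $Y(w)$ are both of order $\sqrt w\,e^w$ for $w\ge1$. Hence $S(y,0)$ and $S(y,y-1)$ are both of order $ye^y$. The upper bound in \eqref{Phiinf} follows from $S(y,v)\le S(y,0)$ and $Y(v)\le Y(y)$, and the lower bound from the choice $v=y-1$. Here we use $2\gamma+\nu/2=(1+\gamma)/2$.
\end{proof}

The substitution $x=-\xi^2$ corresponds to $L=2\pi iD\xi$. For large $\xi>0$ put
\begin{equation}\label{G}
G(\xi)=-2\xi\,\eta(-\xi^2)=\frac2\xi-\frac{2M_1}{\xi^3}+\dots.
\end{equation}

\begin{lemma}\label{Linv}
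For large $\xi$ we have $\Phi'(G(\xi))=\xi$.
\end{lemma}

\begin{proof}
Put $y=G(\xi)$. Then $\eta=-y/(2\xi)$ and $E=x\eta^2=-y^2/4$. By \eqref{small}, $U=-v^2/4$ with $0\le v\le y$. Here $v=0$ exactly when $\nu=0$, and $v=y$ exactly when $\gamma=0$.

If $\gamma=0$, then $\rho_0=I_0(y)$ by \eqref{ZI}, and the first equation of \eqref{system} gives $\xi=I_0(y)/I_1(y)=\Phi'(y)$.

If $\gamma>0$, put $R=\sqrt{y^2-v^2}$. The substitution $w^2=y^2-R^2s^2$ gives $\rho_0=\p_yS/(yR)$ and $\rho_2=S/R^3$. The first two equations of \eqref{system} become
\[
\xi\,Y(v)R=\nu\,\p_yS,\qquad\xi=2\gamma\,\frac{\p_yS}S.
\]
For $\nu=0$ the second one is the statement. For $\nu>0$ they imply $\nu S=2\gamma\,Y(v)R$, which says that $v$ is the critical point in \eqref{Phi}. Then $\Phi'(y)=2\gamma\,\p_yS/S=\xi$.
\end{proof}

\subsection{Atoms at the Gauss--Bonnet angle}

\begin{proposition}\label{Pno}
Let $\gamma,\nu\ge0$ and $3\gamma+\nu=1$. There is no probability measure $\mu$ on $(-\infty,0]$ such that $\int(x-z)^{-1}\dd\mu(z)=\eta(x)$ for all large $x>0$.
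\end{proposition}

\begin{proof}
Suppose that $\mu$ exists. Since $\eta$ is analytic at infinity and real on the real line, $\mu$ has compact support by the Stieltjes inversion formula. Let $\sigma$ be the sum of the images of $\mu$ under the two maps $z\mapsto\pm\sqrt{-z}$. It is a symmetric measure on $\mathbb R$, and $\int(\xi-s)^{-1}\dd\sigma(s)=G(\xi)$ for large $\xi$.

By Lemmas \ref{LPhi} and \ref{Linv}, $\Phi'$ is an analytic diffeomorphism from $(0,\infty)$ onto $(\chi,\infty)$, and its inverse continues $G$. So the Cauchy transform of $\sigma$ extends analytically, with real values, along $(\chi,\infty)$. By Stieltjes inversion and symmetry, $\sigma$ is supported in $[-\chi,\chi]$.

On $(\chi,\infty)$ the two functions
\[
\int\log(\xi-s)\,\dd\sigma(s)\qquad\text{and}\qquad\min_{y>0}\big(\xi y-\Phi(y)\big)
\]
have the same derivative $G(\xi)$, so they differ by a constant. As $\xi$ decreases to $\chi$, the minimum is attained at $y=G(\xi)\to\infty$. Then \eqref{Phiinf} gives
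\[
\int\log(\xi-s)\,\dd\sigma(s)=\frac{1+\gamma}2\log(\xi-\chi)+O(1).
\]
Divide by $\log(\xi-\chi)$ and apply dominated convergence. We find that $\sigma$ has an atom of mass $(1+\gamma)/2$ at $\chi$, and by symmetry also at $-\chi$.

Let $\gamma>0$. By \eqref{M1} and \eqref{G},
\[
\chi^2+\tfrac45\gamma^2=\int s^2\dd\sigma(s)\ge(1+\gamma)\chi^2.
\]
Hence $\chi^2\le4\gamma/5\le4/15$. This is impossible, since $\chi=1-\gamma\ge2/3$.

Let $\gamma=0$, so that $\chi=1$. Inverting $\xi=I_0(y)/I_1(y)=2/y+y/4-y^3/96+\dots$, we get
\[
G(\xi)=\frac2\xi+\frac1{\xi^3}+\frac5{6\,\xi^5}+\dots.
\]
Thus $\int s^4\dd\sigma=5/6$, while the two atoms alone contribute $1$.
\end{proof}

\subsection{Proportion of non-imaginary zeros}

\begin{theorem}\label{T3}
There is a constant $c>0$ with the following property. Let $n\ge1$ and $D=3g-3+n\ge1/c$. Let $L_2,\dots,L_n\ge0$ satisfy $L_2+\dots+L_n\le cD$. Then the polynomial $L\mapsto V_{g,n}(L,L_2,\dots,L_n)$ has at least $cD$ zeros, counted with multiplicity, such that
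\[
|\operatorname{Re}L|\ge cD.
\]
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $c\to0$. Along it $D\to\infty$ and $L_2+\dots+L_n=o(D)$. Passing to a subsequence, we may assume \eqref{regime}.

In the variable $x=L^2/(2\pi D)^2$ each polynomial has degree $D$ and non-negative coefficients. Its leading coefficient does not depend on $L_2,\dots,L_n$. Let $\mu_D$ be the probability measure with mass $1/D$ at each zero, and put
\[
f_D(x)=\int\log|x-z|\,\dd\mu_D(z).
\]
By positivity of the coefficients,
\begin{equation}\label{maxmod}
f_D(x)\le f_D(r)\qquad\text{for }|x|\le r.
\end{equation}
By \eqref{lengths} and Theorems \ref{T1} and \ref{T2}, for large $r>0$ we have
\begin{equation}\label{Lambda}
f_D(r)\longrightarrow\Lambda(r):=\log r-\sum_{j\ge1}\frac{M_j}{j\,r^j},\qquad\Lambda'=\eta.
\end{equation}

Jensen's formula and \eqref{maxmod} give $\int\log^+(|z|/r)\,\dd\mu_D\le f_D(r)-\log r$. For $|z|\ge r^2$ we have $\log|z|\le2\log(|z|/r)$. Therefore
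\begin{equation}\label{tails}
\lim_{r\to\infty}\ \limsup_{D\to\infty}\int_{|z|\ge r^2}\log|z|\,\dd\mu_D(z)=0.
\end{equation}
So a subsequence of $\mu_D$ converges weakly to a probability measure $\mu$. By our assumption, for every $\varepsilon>0$ the $\mu_D$-mass of the set $|\operatorname{Re}\sqrt z\,|>\varepsilon$ tends to zero. Hence $\mu$ is supported on $(-\infty,0]$.

Put $f(r)=\int\log(r-z)\,\dd\mu(z)$ for $r>0$. The function $z\mapsto\log|r-z|$ is upper semicontinuous, so \eqref{Lambda} and \eqref{tails} give $\Lambda(r)\le f(r)$ for large $r$. For the opposite inequality, average \eqref{maxmod} over the circle with center $r-\varepsilon$ and radius $\varepsilon<r/2$:
\[
f_D(r)\ge\int\log\max\big(\varepsilon,\,|r-\varepsilon-z|\big)\,\dd\mu_D(z)\longrightarrow f(r-\varepsilon).
\]
Letting $\varepsilon\to0$, we obtain $f(r)=\Lambda(r)$ for all large $r$. Then $f'=\eta$, which contradicts Proposition \ref{Pno}.
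\end{proof}

\begin{corollary}
There are only finitely many pairs $(g,n)$ for which all zeros of $V_{g,n}(L,0,\dots,0)$ are purely imaginary.
\end{corollary}

\begin{remark}
For $\nu=0$ we have $S(y,0)=y\cosh y-\sinh y$. Then $G(\xi)$ is the value at $2/(3\xi)$ of the inverse of the Langevin function $\coth y-1/y$. This inverse function has non-real branch points \cite{RiS}. We expect the non-imaginary zeros of $V_{g,1}$, divided by $g$, to accumulate on arcs ending at the corresponding points, but we have not proved this.
\end{remark}

\appendix
\section{Log-concavity of \texorpdfstring{$wI_0(w)$}{wI0(w)}}\label{AA}

\begin{lemma}\label{LBessel}
The function $wI_0(w)$ is log-concave for $w>0$.
\end{lemma}

\begin{proof}
Put $h=wI_1/I_0$. Then $wh'=w^2-h^2$, and
\[
\big(\log(wI_0)\big)''=-\frac{\varphi}{w^2},\qquad\varphi=h^2+h+1-w^2.
\]
We have $I_0=2I_1/w+I_2$, and a termwise comparison of the series gives $I_2\le wI_1/4$. Hence $h\ge4w^2/(8+w^2)$.

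For $w^2\le8/3$ this gives $h\ge3w^2/8$, so
\[
\varphi\ge\tfrac9{64}w^4-\tfrac58w^2+1>0.
\]
For $w^2>8/3$ it gives $h>1$. At a zero of $\varphi$ in this range we would have
\[
w\varphi'=(2h+1)(h+1)-2(h^2+h+1)=h-1>0.
\]
This cannot happen at the first zero of a function which is positive before it. So $\varphi>0$ everywhere.
\end{proof}

\end{document}
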